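# A short proof of the completion theorem for Lie groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cantarero's completion theorem for the equivariant K-theory of finite, Bredon-compatible Lie groupoids. A frame bundle turns the statement into one about a single unitary group $U(N)$. That statement follows by induction along $U(0)\subset\dots\subset U(N)$, using the Gysin sequence and the Artin–Rees lemma. We assume no completion theorem, and the same argument proves the Atiyah–Segal theorem.

## 1. Introduction

### The theorem

We use the definitions of [C]. Manifolds and spaces are Hausdorff. Vector bundles are complex and of finite rank, and need not be smooth.

Let $\mathcal G$ be a Lie groupoid with source and target maps $s,t:\mathcal G_1\to\mathcal G_0$. A *$\mathcal G$-space* $Z$ has an anchor $\pi:Z\to\mathcal G_0$ and a continuous right action. The product $zg$ is defined when $\pi(z)=t(g)$, and $\pi(zg)=s(g)$. Examples are $\mathcal G_0$, and $\mathcal G_1$ with anchor $s$. We write $\times_\pi$ for the fibre product over $\mathcal G_0$.

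A $\mathcal G$-vector bundle on $Z$ is *extendable* if it is a summand of the pullback of a $\mathcal G$-vector bundle on $\mathcal G_0$. Let $K_{\mathcal G}(Z)$ be the Grothendieck group of extendable bundles, and put
$$K_{\mathcal G}^{-q}(Z)=\ker\bigl(K_{\mathcal G}(Z\times S^q)\to K_{\mathcal G}(Z)\bigr).$$
For the spaces considered here these groups are 2-periodic (see Lemma 4), so we grade by $\mathbb Z/2$. Let $I=I_{\mathcal G}$ be the kernel of the forgetful map $K^*_{\mathcal G}(\mathcal G_0)\to K^*(\mathcal G_0)$.

Call a compact $\mathcal G$-space *elementary* if its action groupoid is weakly equivalent to that of a compact Lie group $H$ acting on a finite $H$-CW-complex $M$. Weak equivalence means a zigzag of local equivalences [FHT, Appendix A]. A *$\mathcal G$-cell* is a product $Z\times D^p$ with $Z$ elementary. A cell and its boundary $Z\times S^{p-1}$ are again elementary. A *finite $\mathcal G$-CW-complex* is built by attaching finitely many cells along their boundaries. The groupoid is *Bredon-compatible* if every $\mathcal G$-vector bundle on every cell is extendable.

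Let
$$E^n\mathcal G=\Bigl\{\sum_{i=1}^n\lambda_ig_i:\ \lambda_i\ge0,\ \sum\lambda_i=1,\ s(g_1)=\dots=s(g_n)\Bigr\}$$
be the fibrewise join of $n$ copies of $\mathcal G_1$, and let $B^n\mathcal G=E^n\mathcal G/\mathcal G$. The groupoid is *finite* if $\mathcal G_0$ is a finite $\mathcal G$-CW-complex and every $B^n\mathcal G$ is compact.

**Theorem** (Cantarero [C, Theorem 5.6])**.** *Let $\mathcal G$ be a finite, Bredon-compatible Lie groupoid, and let $X$ be a finite $\mathcal G$-CW-complex. The projections $X\times_\pi E^n\mathcal G\to X$ induce an isomorphism of pro-rings*
$$\{K^*_{\mathcal G}(X)/I^nK^*_{\mathcal G}(X)\}\longrightarrow\{K^*_{\mathcal G}(X\times_\pi E^n\mathcal G)\}.$$
*In particular, $\{K^*_{\mathcal G}(\mathcal G_0)/I^n\}\cong\{K^*(B^n\mathcal G)\}$.*

### Previous proofs

For compact Lie groups the theorem is due to Atiyah and Segal [AS]. They treat in turn the circle, tori, unitary groups (by holomorphic induction) and general groups. Adams, Haeberly, Jackowski and May [AHJM] gave a shorter proof of a more general result, using pro-group-valued cohomology and induction over all closed subgroups. Lück and Oliver [LO] treated proper actions of discrete groups.

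Cantarero first develops $K^*_{\mathcal G}$ as a cohomology theory. He then applies the Atiyah–Segal theorem to each cell, proves that its conclusion is invariant under weak equivalence, and makes three comparisons of adic topologies. Finally he assembles the cells by comparing two spectral sequences of pro-modules. Arano and Kubota [AK] later proved a groupoid completion theorem in KK-theory, using relative homological algebra in Kasparov categories. I know of no simpler proof of the groupoid theorem in the literature.

### What is new

The contribution is the proof. Its core is Proposition 1, a completion criterion for an arbitrary sequence of $U(N)$-spaces. Its short proof replaces both the Atiyah–Segal theorem and the assembly over cells.

The argument needs no spectral sequence, no exactness in a pro-category, no comparison of models of classifying spaces, and no separate construction of a cohomology theory for $\mathcal G$. Cells are used only to find one faithful bundle and to check finite generation. No result of [C] or [AS] is assumed.

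Several ingredients are borrowed. The frame bundle construction goes back to Satake; see [Ka] and [Mr, §2]. The use of Artin–Rees and the covering argument come from [AS]. Working with the cofibre and Euler classes follows [AHJM]. The Gysin sequences for $U(j-1)\subset U(j)$ are classical, and Schwede [Sc] uses them to study completion in equivariant bordism. Lemma 3 is a groupoid form of Gleason's local section theorem [G].

### Standard facts used

Besides elementary topology and algebra, we use the following foundational results. Here $H$ is a compact Lie group and $H'$ is a closed subgroup.

**(F1)** [S1, §2] $K_H^*$ is a multiplicative cohomology theory on compact $H$-pairs. The group $K_H^*(Y,B)$ depends only on $Y\setminus B$, and $K_H^*(H/H'\times(Y,B))=K_{H'}^*(Y,B)$. Every $H$-vector bundle on a compact $Y$ is a summand of $Y\times V$ for some representation $V$. Relative products give the *covering principle*: if closed invariant sets $C_1,\dots,C_n$ cover $Y$ and $a_i|_{C_i}=0$, then $a_1\cdots a_n=0$.

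**(F2)** Equivariant Bott periodicity [A, Theorem 4.3], [S1, §3] gives, for each complex representation $V$, the long exact Gysin sequence
$$\cdots\to K_H^*(Y,B)\xrightarrow{e(V)}K_H^*(Y,B)\to K_H^*(S(V)\times(Y,B))\to K_H^{*+1}(Y,B)\to\cdots,$$
where $e(V)=\sum(-1)^i\Lambda^iV$.

**(F3)** The ring $R(U(N))=\mathbb Z[\Lambda^1,\dots,\Lambda^N,(\Lambda^N)^{-1}]$ is Noetherian. If $H\subset U(N)$, then $R(H)$ is a finitely generated module over it [S2, Proposition 3.2].

**(F4)** Pullback along a local equivalence of topological groupoids is an equivalence between their categories of vector bundles [FHT, Appendix A].

## 2. The completion criterion

Put $R=R(U(N))$, and let $J\subset R$ be the ideal of elements of virtual dimension zero. Given a map $Y'\to Y$, write $(Y,Y')$ for the pair formed by its mapping cylinder and $Y'$.

**Proposition 1.** *Let $Y_1\to Y_2\to\cdots$ be a sequence of compact $U(N)$-spaces over a compact $U(N)$-space $Y$. Put $A=K_{U(N)}^*(Y)$, and let $\alpha_n:A\to K_{U(N)}^*(Y_n)$ be the pullback. Assume:*

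* *(a) $A$ is a finitely generated $R$-module.*
* *(b) For each $n$, some power of $J$ maps to zero in $K^0_{U(N)}(Y_n)$.*
* *(c) For each $n$ there is $m\ge n$ such that the map of non-equivariant groups $K^*(Y,Y_m)\to K^*(Y,Y_n)$ is zero.*

*Then, given $n$ and $k$, all sufficiently large $m$ satisfy*
$$\ker\alpha_m\subset J^kA,\qquad \operatorname{im}\bigl(K_{U(N)}^*(Y_m)\to K_{U(N)}^*(Y_n)\bigr)=\operatorname{im}\alpha_n. \tag{1}$$

*Proof.* For $0\le j\le N$, put $F_n^j=K^*_{U(j)}(Y,Y_n)$. All groups below are $R$-modules by restriction.

The map $R\to R(U(j))$ is onto. Indeed, $\sum_i\Lambda^i(\mathbb C^N)u^i$ restricts to $(1+u)^{N-j}\sum_i\Lambda^i(\mathbb C^j)u^i$, and $\det^{-1}$ restricts to $\det^{-1}$. So for $j\geq1$ the class $e(\mathbb C^j)$, which has virtual dimension zero, lifts to some $e_j\in J$. Since $S(\mathbb C^j)=U(j)/U(j-1)$, the Gysin sequence of any compact $U(N)$-pair reads
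$$K^*_{U(j)}\xrightarrow{\ e_j\ }K^*_{U(j)}\xrightarrow{\ \rho\ }K^*_{U(j-1)}\longrightarrow K^{*+1}_{U(j)}, \tag{2}$$
where $\rho$ is restriction.

*Step 1: Artin–Rees applies to each $F=F_n^j$.* By (a), (2) and downward induction on $j$, each $K^*_{U(j)}(Y)$ is finitely generated. Consider the exact sequence
$$K_{U(j)}^{*-1}(Y_n)\to F\to K^*_{U(j)}(Y).$$
By (b), some $J^c$ kills the left term. Hence $F$ is the sum of a finitely generated submodule and a submodule killed by $J^c$, so $J^cF$ is finitely generated. For any submodule $L\subset F$ and any $r$, the Artin–Rees lemma for $L\cap J^cF\subset J^cF$ now gives
$$L\cap J^{\ell}F\subset J^rL\quad\text{for all large }\ell. \tag{3}$$

*Step 2: the induction.* We claim that for $0\le j\le N$:

> $(*_j)$ Given $n$ and $k$, the image of $F_m^j\to F_n^j$ lies in $J^kF_n^j$ for all large $m$.

For $j=0$ this follows from (c). Assume $(*_{j-1})$ and fix $n$. By (3) with $L=\rho(F_n^j)$, there is $\ell$ such that
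$$\rho(F_n^j)\cap J^{\ell}F_n^{j-1}\subset \rho(JF_n^j).$$
Choose $m$ so large that $F_m^{j-1}$ maps into $J^{\ell}F_n^{j-1}$. If $x\in F_n^j$ comes from $F_m^j$, then $\rho(x)$ lies in the intersection above. By (2),
$$x\in JF_n^j+\ker\rho=JF_n^j+e_jF_n^j=JF_n^j.$$
This proves $(*_j)$ for $k=1$. Composing $k$ such transition maps proves it for every $k$.

*Step 3: the conclusion.* Write $F_n=F_n^N$. The kernel of $\alpha_m$ is the image of $F_m\to F_1\to A$. By $(*_N)$ it lies in $J^kA$ for large $m$.

The boundary map identifies $\operatorname{coker}\alpha_n$, naturally in $n$, with a submodule $L_n\subset F_n$. By (b), a power of $J$ kills $L_n$. So (3) gives $L_n\cap J^{\ell}F_n=0$ for some $\ell$. By $(*_N)$, the map $L_m\to L_n$ is therefore zero for large $m$. This is the second assertion of (1). ∎

## 3. From the groupoid to a unitary group

From now on $\mathcal G$ is finite and Bredon-compatible.

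The closed subset $\{\lambda_1=\lambda_2\}$ of the compact space $B^2\mathcal G$ maps continuously onto $\mathcal G_1$ by $[\frac12g_1+\frac12g_2]\mapsto g_1g_2^{-1}$. So $\mathcal G_1$ and $\mathcal G_0$ are compact. It follows that the orbit relation on a compact $\mathcal G$-space is closed, so its orbit space is compact Hausdorff.

The proper submersion $t$ is a smooth fibre bundle with compact fibres, by Ehresmann's theorem. Choose a Riemannian metric on $\ker dt$ along the units, and left-translate it. This gives a Haar system: smooth positive measures $dg$ on the fibres $t^{-1}(x)$, varying smoothly with $x$ and preserved by left translation.

Call an equivariant vector bundle *faithful* if each stabilizer acts faithfully on the corresponding fibre.

**Lemma 2.** *There is a faithful $\mathcal G$-vector bundle $W$ on $\mathcal G_0$, of constant rank $N$, with an invariant Hermitian metric.*

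*Proof.* Every elementary space carries a faithful bundle. To get one, use (F4) to transport $M\times V$, where $V$ is a faithful representation of $H$. Equivalences preserve isotropy groups, and hence faithfulness.

So, by Bredon-compatibility, for each cell $C$ of $\mathcal G_0$ there is a $\mathcal G$-bundle $W_C$ on $\mathcal G_0$ whose pullback to $C$ is faithful. The characteristic map $C\to\mathcal G_0$ is the anchor. It is injective on the interior of $C$, which is invariant, so it identifies the stabilizer of an interior point with the whole isotropy group of its image. Every point of $\mathcal G_0$ is such an image. Thus $W=\bigoplus_CW_C$ is faithful.

The rank of $W$ is invariant and locally constant. Make it constant by adding trivial bundles on its level sets. Finally, replace any Hermitian metric by $\int\langle vg,wg\rangle\,dg$. ∎

Let $P\to\mathcal G_0$ be the unitary frame bundle of $W$. It is a compact principal $U(N)$-bundle with a commuting action of $\mathcal G$. This action is free, because $W$ is faithful.

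**Lemma 3.** *There is a $\mathcal G$-map $\sigma:P\to E^d\mathcal G$ for some $d$.*

*Proof.* It suffices to give each $p\in P$ an invariant open neighbourhood $O$ with a $\mathcal G$-map $\gamma:O\to\mathcal G_1$. A finite subcover and a partition of unity $(\lambda_i)$ on $P/\mathcal G$ then give $\sigma=\sum\lambda_i\gamma_i$.

Call a smooth function on a closed manifold *peaked* if it attains its maximum at a single point, with nondegenerate Hessian there. This condition is open in the $C^2$ topology, and the maximum point depends continuously on the function.

Put $x=\pi(p)$. Choose a smooth $\kappa:\mathcal G_1\to\mathbb R$ whose restriction to $t^{-1}(x)$ is peaked. For a continuous $\varphi:P\to[0,\infty)$ and $y\in P$, define a function on $t^{-1}(\pi y)$ by
$$f_y(h)=\int_{t^{-1}(\pi y)}\varphi(yg)\,\kappa(g^{-1}h)\,dg.$$
It is smooth. In local trivializations of $t$, it depends continuously on $y$ in the $C^2$ topology. Left invariance gives $f_{yb}(h)=f_y(bh)$ for every arrow $b$ with $t(b)=\pi(y)$.

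The action is free and $t^{-1}(x)$ is compact, so $g\mapsto pg$ is an embedding. We can therefore choose $\varphi$ so that $\varphi(pg)\,dg$ is a probability measure supported as near to the unit $1_x$ as we like. Then $f_p$ is $C^2$-close to $\kappa|_{t^{-1}(x)}$, and so is peaked.

Hence $O=\{y:f_y\text{ is peaked}\}$ is an invariant open neighbourhood of $p$. The maximum point $h(y)$ of $f_y$ satisfies $h(yb)=b^{-1}h(y)$. Take $\gamma(y)=h(y)^{-1}$. ∎

For a compact $\mathcal G$-space $Z$, define the compact $U(N)$-space
$$\widehat Z=(Z\times_\pi P)/\mathcal G.$$

**Lemma 4.** *Every $\mathcal G$-vector bundle on a compact $\mathcal G$-space $Z$ is extendable, and there is a natural ring isomorphism*
$$K^*_{\mathcal G}(Z)\cong K^*_{U(N)}(\widehat Z).$$
*Under it, $\Lambda^i\in R$ acts as multiplication by $\pi^*\Lambda^iW$. Moreover, $K^*_{\mathcal G}(E^n\mathcal G)\cong K^*(B^n\mathcal G)$.*

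*Proof.* Let $Q$ be a compact $\mathcal G$-space with a $\mathcal G$-map to some $E^n\mathcal G$. It is covered by the invariant open sets $O=\{\lambda_i>0\}$, each with a $\mathcal G$-map $\gamma=g_i:O\to\mathcal G_1$. Let $S\subset O$ be the preimage of the units. Then $y\mapsto(y\gamma(y)^{-1},\gamma(y))$ identifies $O$ with $S\times_{\pi,t}\mathcal G_1$, and $O/\mathcal G$ with $S$. In the same way, a $\mathcal G$-bundle $E$ on $O$ is $E|_S\times_{\pi,t}\mathcal G_1$. So pullback and $E\mapsto E/\mathcal G$ are inverse equivalences between vector bundles on $Q/\mathcal G$ and $\mathcal G$-vector bundles on $Q$.

By Lemma 3 this applies to $Q=Z\times_\pi P$, which is also a principal $U(N)$-bundle over $Z$. Thus $\mathcal G$-bundles on $Z$ and $U(N)$-bundles on $\widehat Z$ are both equivalent, by pullback, to bundles on $Q$ with commuting actions of $\mathcal G$ and $U(N)$. These equivalences are natural and respect sums and tensor products.

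For a representation $V$ of $U(N)$, the bundle $\widehat Z\times V$ corresponds to $\pi^*(P\times_{U(N)}V)$. This identifies the action of $\Lambda^i$. By (F1), it also shows that every $\mathcal G$-bundle on $Z$ is extendable. Since $\widehat{Z\times S^q}=\widehat Z\times S^q$, we get the isomorphism in all degrees.

For the last assertion, apply the first paragraph to $Q=E^n\mathcal G\times S^q$. ∎

## 4. Proof of the theorem

We apply Proposition 1 to
$$Y=\widehat X=(X\times_\pi P)/\mathcal G,\qquad Y_n=(X\times_\pi E^n\mathcal G\times_\pi P)/\mathcal G.$$
By Lemma 4, $\alpha_n$ is the pullback from $A=K^*_{\mathcal G}(X)$ to $A_n=K^*_{\mathcal G}(X\times_\pi E^n\mathcal G)$.

**Condition (a).** Let $Z$ be elementary. By Lemma 4 and (F4), applied to the spaces $Z\times S^q$, we have $K^*_{\mathcal G}(Z)\cong K^*_H(M)$. The ring $R$ acts through the exterior powers of the faithful $H$-bundle that corresponds to $\pi^*W$.

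The relative K-theory of an $H$-cell $H/H'\times(D^p,S^{p-1})$ of $M$ is a shifted copy of $R(H')$. On it, $R$ acts through the faithful representation $H'\to U(N)$ given by the fibre at the centre of the cell. This module is finitely generated by (F3). By the exact sequences of pairs, so is $K_H^*(M)$.

Now suppose $X$ is obtained from $X'$ by attaching a $\mathcal G$-cell $C$. Then
$$K^*_{U(N)}(\widehat X,\widehat{X'})\cong K^*_{U(N)}(\widehat C,\widehat{\partial C}).$$
This module is finitely generated, because $C$ and $\partial C$ are elementary. Induction on the number of cells gives (a).

**Condition (b).** Under $K^*_{\mathcal G}(\mathcal G_1)\cong K^*(\mathcal G_0)$, which is the case $n=1$ of Lemma 4, pullback along the anchor $\mathcal G_1\to\mathcal G_0$ is the forgetful map. So $I$ pulls back to zero on any compact $\mathcal G$-space that maps to $\mathcal G_1$. The $n$ closed invariant sets $\{\lambda_i\ge1/n\}$ cover $E^n\mathcal G$, and each maps to $\mathcal G_1$. By Lemma 4 and the covering principle,
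$$I^n\text{ maps to zero in }K^*_{\mathcal G}(E^n\mathcal G). \tag{4}$$
In particular, $\alpha_n$ induces a map $\Phi_n:A/I^nA\to A_n$. These are the maps in the theorem.

An element of $J$ has rank zero in $K^0(\mathcal G_0)$. So it vanishes on each member of some finite closed cover of $\mathcal G_0$, and is nilpotent in $K^0(\mathcal G_0)$. Since $J$ is finitely generated, there is $a$ such that
$$J^a\text{ maps into }I. \tag{5}$$
Together, (4) and (5) give (b).

**Condition (c).** With $\sigma$ as in Lemma 3, define maps $Y_n\to Y_{n+d}$ by
$$[x,e,p]\longmapsto[x,\ (1-u)e+u\,\sigma(p),\ p],\qquad 0\le u\le1.$$
Here $e$ occupies the first $n$ join coordinates and $\sigma(p)$ the last $d$. This is a non-equivariant homotopy over $Y$, from the inclusion to a map that factors through $Y$. So the map of pairs $(Y,Y_n)\to(Y,Y_{n+d})$ is homotopic to one that factors through $(Y,Y)$. It therefore induces zero on $K^*$.

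**Conclusion.** Fix $n$. By (1) and (5), there is $m\ge n$ with $\ker\alpha_m\subset J^{an}A\subset I^nA$. By (1) again, there is $l\ge m$ such that $A_l\to A_m$ has image $\alpha_m(A)$. We obtain a ring homomorphism
$$\Psi:\ A_l\longrightarrow\alpha_m(A)\cong A/\ker\alpha_m\longrightarrow A/I^nA.$$
By construction, $\Phi_n\Psi$ and $\Psi\Phi_l$ are the transition maps of the two towers. Hence $\{\Phi_n\}$ is an isomorphism of pro-rings. For $X=\mathcal G_0$, Lemma 4 identifies $A_n$ with $K^*(B^n\mathcal G)$. ∎

**Remark.** The hypotheses were used only to show that $\mathcal G_1$ is compact, to find $W$, and to check (a). So the proof applies to any compact Lie groupoid with a faithful bundle $W$, and any compact $\mathcal G$-space $X$ for which $K^*_{\mathcal G}(X)$ is finitely generated over $R$. When $\mathcal G$ is a compact Lie group $H$, this last condition is equivalent, by (F3), to finite generation over $R(H)$. That case is the Atiyah–Segal theorem [AS, Theorem 2.1].

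## References

[A] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.

[AHJM] J. F. Adams, J.-P. Haeberly, S. Jackowski and J. P. May, *A generalization of the Atiyah–Segal completion theorem*, Topology 27 (1988), 1–6.

[AK] Y. Arano and Y. Kubota, *A categorical perspective on the Atiyah–Segal completion theorem in KK-theory*, J. Noncommut. Geom. 12 (2018), 779–821.

[AS] M. F. Atiyah and G. B. Segal, *Equivariant K-theory and completion*, J. Differential Geom. 3 (1969), 1–18.

[C] J. Cantarero, *Equivariant K-theory, groupoids and proper actions*, J. K-Theory 9 (2012), 475–501; arXiv:0803.3244.

[FHT] D. S. Freed, M. J. Hopkins and C. Teleman, *Loop groups and twisted K-theory I*, J. Topology 4 (2011), 737–798.

[G] A. M. Gleason, *Spaces with a compact Lie group of transformations*, Proc. Amer. Math. Soc. 1 (1950), 35–43.

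[Ka] J. Kališnik, *Representations of orbifold groupoids*, arXiv:0709.0176.

[LO] W. Lück and B. Oliver, *The completion theorem in K-theory for proper actions of a discrete group*, Topology 40 (2001), 585–616.

[Mr] J. Mrčun, *Monodromy and faithful representability of Lie groupoids*, arXiv:1701.07980.

[S1] G. Segal, *Equivariant K-theory*, Publ. Math. IHÉS 34 (1968), 129–151.

[S2] G. Segal, *The representation ring of a compact Lie group*, Publ. Math. IHÉS 34 (1968), 113–128.

[Sc] S. Schwede, *Chern classes in equivariant bordism*, arXiv:2303.12366.
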